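\documentclass[10pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newenvironment{proof}[1][Proof]{\noindent \textit{#1.} }{\hfill $\Box$\medskip}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}

\title{Exact criteria for weighted moments of the limit of a Branching Process in a Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $W$ be the limit of the normalized population size of a supercritical branching process in an i.i.d.\ environment. For every $\alpha>1$ and every slowly varying function $\ell$, we give a necessary and sufficient condition for $0<\E W^\alpha\ell(W)<\infty$, with no further hypothesis on the environment. This removes the restriction on $\alpha$ in a theorem of Liang and Liu and settles the case of the critical exponent, where their criterion can fail. We also obtain exact criteria for $\alpha=1$ with increasing weights, and for an arbitrary varying environment. The proofs rest on a two-sided moment inequality whose constants do not depend on the environment.
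\end{abstract}

\section{Introduction and main results}

For a supercritical Galton-Watson process $(Z_n)$ with finite mean $m$, the limit $W=\lim Z_n/m^n$ has the same weighted moments of order $\alpha>1$ as $Z_1$: if $\ell$ is slowly varying, then $0<\E W^\alpha\ell(W)<\infty$ if and only if $\E Z_1^\alpha\ell(Z_1)<\infty$. Bingham and Doney \cite{BD} proved this with a restriction on $\ell$ when $\alpha$ is an integer. Alsmeyer and R\"osler \cite{AR} confined the restriction to powers of $2$, and Liang and Liu \cite{LL10,LL13} removed it. Liang and Liu also extended the equivalence to random environments, for $\alpha$ strictly below a critical exponent determined by the environment. Related results are known for weighted branching processes \cite{AK,LL15} and for multitype processes \cite{XLL}. In this paper we find the criterion in a random environment for all $\alpha>1$, the critical exponent included.

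Let $\zeta=(\zeta_0,\zeta_1,\ldots)$ be an i.i.d.\ sequence, each $\zeta_n$ determining a law $p(\zeta_n)=\{p_k(\zeta_n):k\ge0\}$ on $\mathbb N$ with mean $m_n\in(0,\infty)$. Given $\zeta$, let $X_{n,i}$ $(n\ge0,\ i\ge1)$ be independent, with $X_{n,i}$ of law $p(\zeta_n)$, and set
\begin{equation}
Z_0=1,\qquad Z_{n+1}=\sum_{i=1}^{Z_n}X_{n,i}\quad(n\ge0).
\end{equation}
We write $\P_\zeta$ for the quenched law, $\P$ for the annealed law, and $\E_\zeta$, $\E$ for the expectations. Put $\Pi_0=1$, $\Pi_n=m_0\cdots m_{n-1}$ and
\begin{equation}
W_n=\frac{Z_n}{\Pi_n},\qquad W=\lim_{n\to\infty}W_n,\qquad W^*=\sup_{n\ge0}W_n ;
\end{equation}
the limit exists a.s.\ because $(W_n)$ is a nonnegative martingale. We also write $X_n=X_{n,1}$ and $V_n=X_n/m_n$. Under $\P$, the variable $V_n$ is a copy of $W_1$ independent of $\Pi_n$. Except in Theorem \ref{thm5} and in Sections 2 and 7, the process is assumed supercritical:
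\[
\E\ln m_0\in(0,\infty].
\]

A slowly varying function will be a measurable $\ell:[0,\infty)\to(0,\infty)$ such that $\ell(\lambda x)/\ell(x)\to1$ as $x\to\infty$ for each $\lambda>0$, and such that $\ell$ and $1/\ell$ are bounded on compact sets. The last requirement is only a normalization. With it, Potter's theorem \cite[Theorem 1.5.6]{BGT} states that for each $\delta>0$ there is $C_\delta<\infty$ with
\begin{equation}\label{potter}
\ell(xy)\le C_\delta\,\ell(x)\max(y^\delta,y^{-\delta})\qquad(x,y>0).
\end{equation}
The words ``increasing'' and ``decreasing'' are meant in the wide sense, $\ln^\pm x=\max(\pm\ln x,0)$, and $0\cdot\infty=0$.

For $\alpha>1$, let
\[
\rho=\E m_0^{1-\alpha}\in(0,\infty].
\]
Guivarc'h and Liu \cite{GL} showed that $0<\E W^\alpha<\infty$ if and only if $\rho<1$ and $\E W_1^\alpha<\infty$. The known result for weighted moments is the following.

\begin{lemma}\label{lemLL}
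\textrm{(Liang and Liu \cite[Theorem 1.1]{LL10})} Suppose that $\alpha$ is an interior point of $I=\{a>1:\E m_0^{1-a}<1\}$ and that $\ell$ is slowly varying. Then the conditions $\E W_1^\alpha\ell(W_1)<\infty$, $\E W^{*\alpha}\ell(W^*)<\infty$ and $0<\E W^\alpha\ell(W)<\infty$ are equivalent.
\end{lemma}

This leaves out the right end point of the interval $I$, which is the critical exponent. At that point either $\rho=1$, or $\rho<1$ and $\E m_0^{1-a}=\infty$ for all $a>\alpha$. Our main theorem shows that no condition on $\alpha$ is needed, provided that the weight applied to $W_1$ is changed from $\ell$ to
\begin{equation}\label{defL}
L(x)=\sum_{n=0}^\infty\E\left[\Pi_n^{1-\alpha}\,\ell\left(\frac{x}{\Pi_n}\right)\right]\in(0,\infty].
\end{equation}
Notice that $L$ depends on the process only through the law of $m_0$.

\begin{theorem}\label{thm1}
For every $\alpha>1$ and every slowly varying $\ell$, the following are equivalent:
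\begin{itemize}
\item[\textrm{(a)}] $\E W_1^\alpha L(W_1)<\infty$;
\item[\textrm{(b)}] $\E W^{*\alpha}\ell(W^*)<\infty$;
\item[\textrm{(c)}] $0<\E W^\alpha\ell(W)<\infty$.
\end{itemize}
\end{theorem}

For $\ell=1$ we have $L=\sum_n\rho^n$, and we recover the theorem of Guivarc'h and Liu. Lemma \ref{lemLL} also follows (see the Remark in Section 5). Neither result is used in our proofs. The next two theorems make condition (a) explicit. We begin with $\rho\ge1$.

\begin{theorem}\label{thm2}
Let $\alpha>1$ and let $\ell$ be slowly varying.
\begin{itemize}
\item[\textrm{(i)}] If $\rho>1$, then \textrm{(a)--(c)} fail.
\item[\textrm{(ii)}] If $\rho=1$ and $\E m_0^{1-\alpha}\ln^-m_0<\infty$, then \textrm{(a)--(c)} hold if and only if
\[
\E\left[W_1^\alpha\int_{W_1}^\infty\frac{\ell(t)}{t}\,dt\right]<\infty .
\]
\item[\textrm{(iii)}] If $\rho=1$ and $\ell$ is decreasing, then \textrm{(a)--(c)} hold if and only if
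\[
\E\left[W_1^\alpha\int_0^\infty\ell(W_1e^y)\,dJ(y)\right]<\infty,
\quad\text{where}\quad
J(y)=\frac{y}{\E\, m_0^{1-\alpha}\min(\ln^-m_0,y)} .
\]
\end{itemize}
\end{theorem}

For instance, in case (ii), $0<\E W^\alpha(\ln(e+W))^{-\gamma}<\infty$ if and only if $\gamma>1$ and $\E W_1^\alpha(\ln(e+W_1))^{1-\gamma}<\infty$. Thus one logarithm is lost in passing from $W_1$ to $W$.

When $\rho<1$, one might expect that the word ``interior'' can simply be deleted from Lemma \ref{lemLL}. This turns out to depend on $\ell$. It is true precisely for those $\ell$ which satisfy, for some constant $C$,
\begin{equation}\label{sub}
\ell(xy)\le C\,\ell(x)\,(1+\ell(y))\qquad(x,y\ge1).
\end{equation}

\begin{theorem}\label{thm3}
Let $\alpha>1$ and let $\ell$ be slowly varying.
\begin{itemize}
\item[\textrm{(i)}] If (\ref{sub}) holds and $\rho<1$, then \textrm{(a)--(c)} hold if and only if $\E W_1^\alpha\ell(W_1)<\infty$.
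\item[\textrm{(ii)}] If (\ref{sub}) fails, there is a supercritical branching process in an i.i.d.\ environment with $\rho<1$, $\E W_1^\alpha\ell(W_1)<\infty$ and $\E W^\alpha\ell(W)=\infty$.
\end{itemize}
\end{theorem}

Condition (\ref{sub}) holds for all decreasing $\ell$, for $(\ln(e+x))^\gamma$ with $\gamma\in\mathbb R$, and for $\exp((\ln^+x)^\gamma)$ with $0<\gamma<1$. It can fail for increasing $\ell$. Indeed, let $s_k=2^{k^2}$, let $\epsilon=1/k$ on $[s_k,2s_k]$ $(k\ge1)$ and $\epsilon=0$ elsewhere, and put $H(s)=\int_0^s\epsilon(u)du$. Then $\ell(x)=e^{H(\ln^+x)}$ is increasing and slowly varying, while $H(2s_k)-2H(s_k)\ge s_k/k-2s_{k-1}\to\infty$.

The same critical regimes occur for perpetuities, whose tails were studied by Goldie \cite{Goldie} and Kevei \cite{Kevei} under additional moment or regularity assumptions. Theorem \ref{thm1} needs no assumption of this kind.

We now turn to $\alpha=1$, and to more general weights. Call $f:[0,\infty)\to[0,\infty)$ \emph{moderate} if it is continuous and increasing, $f(0)=0<f(1)$, and for some constant $c$,
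\begin{equation}\label{mod}
f(2x)\le cf(x)\qquad(x\ge0).
\end{equation}
Call it \emph{normalized} if moreover $f(x)=x$ on $[0,1]$. Every increasing slowly varying function, and every $x^{\alpha-1}\ell(x)$ with $\alpha>1$, is comparable on $[1,\infty)$ to a normalized moderate function (Lemma \ref{lemf}).

\begin{theorem}\label{thm4}
For every normalized moderate function $f$, the following are equivalent:
\begin{itemize}
\item[\textrm{(a)}] $\sum_{n=0}^\infty\E\left[V_n\big(f(V_n/\Pi_n)-f(1/\Pi_n)\big)^+\right]<\infty$;
\item[\textrm{(b)}] $\E W^*f(W^*)<\infty$;
\item[\textrm{(c)}] $0<\E Wf(W)<\infty$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor1}
Let $\E\ln m_0<\infty$, let $\ell$ be increasing and slowly varying, and put $\hat\ell(x)=\int_1^{\max(x,1)}\ell(t)dt/t$. Assume either (\ref{sub}), or $\E m_0^{-\delta}<\infty$ for some $\delta>0$. Then
\[
\E W_1\hat\ell(W_1)<\infty\iff\E W^*\ell(W^*)<\infty\iff0<\E W\ell(W)<\infty .
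\]
\end{corollary}

The case where $\ell$ is concave and $\E m_0^{-\delta}<\infty$ was treated by Liang and Liu \cite{LL10,LL13}. Corollary \ref{cor1} needs no concavity, and under (\ref{sub}) no negative moment of $m_0$. For logarithmic weights it parallels a theorem of Alsmeyer and Iksanov \cite{AI} on branching random walks. For $\ell=1$ it contains the non-degeneracy criterion of Tanny \cite{Tanny} for i.i.d.\ environments, and shows that the hypothesis $\E(\ln^-m_0)^2<\infty$ of \cite[Theorem 1.3]{LL10} can be dropped.

Our last result concerns quenched moments. It holds for each fixed environment, hence for random environments with any dependence structure.

\begin{theorem}\label{thm5}
Let $\zeta$ be any fixed environment with $0<m_n<\infty$ for all $n$, and let $f$ be a normalized moderate function. Then $\E_\zeta W=1$ and $\E_\zeta Wf(W)<\infty$ if and only if
\begin{equation}\label{quenched}
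\inf_{n\ge0}\Pi_n>0\qquad\text{and}\qquad
\sum_{n=0}^\infty\E_\zeta\left[\frac{X_n}{m_n}\,f\left(\frac{(X_n-1)^+}{\Pi_{n+1}}\right)\right]<\infty .
\end{equation}
\end{theorem}

The case $f(x)=\min(x,1)$ is the criterion for $L^1$ convergence recently obtained by Iyer \cite[Theorem 1.2]{Iyer}. For earlier results on quenched weighted moments and on $L^p$ convergence, see Li, Hu and Liu \cite{LHL} and Huang and Liu \cite{HL}.

The proofs in \cite{AR,LL10} use convex inequalities for martingales. We use instead the size-biased process of Lyons, Pemantle and Peres \cite{LPP}. The idea of comparing the size-biased martingale with a perpetuity is taken from Iksanov \cite{Iks} and Alsmeyer and Iksanov \cite{AI}. In \cite{AI} the comparison relies on Jensen's inequality, and so requires a concave $f$. The new point is that it holds in both directions for every moderate $f$, uniformly in the environment.

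Section 2 establishes this comparison. Section 3 reduces the annealed problem to the largest term of a perpetuity. We then prove Theorem \ref{thm1} in Section 4, Theorems \ref{thm2} and \ref{thm3} in Section 5, Theorem \ref{thm4} and its corollary in Section 6, and Theorem \ref{thm5} in Section 7.

\section{Key inequalities}

From now on, $C$ is a finite positive constant which may change from one occurrence to the next. We write $g\asymp h$ on a set if $C^{-1}h\le g\le Ch$ on that set. If $f$ is moderate with constant $c$ and $q=\log_2c$, then $f(\lambda x)\le c\lambda^qf(x)$ for $\lambda\ge1$, and $\E f(D)=\int_0^\infty\P(D>x)\,df(x)$ for every random variable $D\ge0$. We shall use the following form of the good-$\lambda$ principle (cf.\ Burkholder \cite{Burk}).

\begin{lemma}\label{lemgood}
Let $f$ be moderate, $K\ge1$ and $\varepsilon=1/(2cK^q)$. Let $D\ge0$ be a finite random variable and $g\ge0$ a measurable function such that
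\[
\P(D>Kx)\le\varepsilon\,\P(D>x)+g(x)\qquad(x>0).
\]
Then $\E f(D)\le2cK^q\int_0^\infty g\,df$.
\end{lemma}

\begin{proof}
For $a>0$, the function $f_a=\min(f,a)$ is bounded and moderate with the same constant, and $df_a\le df$. Integrating the hypothesis against $df_a$ gives
\[
\E f_a(D)\le cK^q\,\E f_a(D/K)\le\tfrac12\E f_a(D)+cK^q\int_0^\infty g\,df .
\]
Subtract $\frac12\E f_a(D)$ and let $a\to\infty$.
\end{proof}

In the rest of this section $\zeta$ is an arbitrary fixed environment with $0<m_n<\infty$. Let $\hat X_n\ge1$ $(n\ge0)$ be independent under $\P_\zeta$, with
\[
\P_\zeta(\hat X_n=k)=k\,p_k(\zeta_n)/m_n .
\]
The size-biased process starts from one marked particle. The marked particle of generation $n$ has $\hat X_n$ children, one of which is marked, and the unmarked particles reproduce independently as in the original process. Let $\hat Z_n$ be the size of generation $n$, and $\hat W_n=\hat Z_n/\Pi_n$. By exchangeability,
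\[
\P_\zeta(\hat Z_{n+1}=k\mid\hat Z_n=j)=\frac{k}{jm_n}\,\P_\zeta(X_{n,1}+\cdots+X_{n,j}=k).
\]
Multiplying these transition probabilities, we obtain the usual formula
\begin{equation}\label{bias}
\E_\zeta\, g(\hat W_0,\ldots,\hat W_N)=\E_\zeta\, W_N\,g(W_0,\ldots,W_N)\qquad(g\ge0).
\end{equation}
Define
\begin{equation}
Q_n=\frac1{\Pi_n},\qquad Y_n=\frac{\hat X_n-1}{\Pi_{n+1}},\qquad
R_N=\max_{0\le n\le N}Q_n+\sum_{n=0}^{N-1}Y_n,
\end{equation}
and let $R\le\infty$ be the increasing limit of $R_N$.

\begin{theorem}\label{key}
Let $f$ be moderate with constant $c$.
\begin{itemize}
\item[\textrm{(i)}] There is a constant $C$ depending only on $c$ such that, for all $\zeta$ and $N$,
\begin{equation}\label{twosided}
C^{-1}\,\E_\zeta f(R_N)\le\E_\zeta W_Nf(W_N)\le C\,\E_\zeta f(R_N).
\end{equation}
\item[\textrm{(ii)}] We have $\E_\zeta W=1$ if and only if $R<\infty$ $\P_\zeta$-a.s. In that case (\ref{twosided}) also holds with $W$ and $R$ in place of $W_N$ and $R_N$.
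\end{itemize}
\end{theorem}

The first assertion of (ii) is Iyer's criterion \cite{Iyer}. Here it comes out of the proof of (i).

\medskip
\begin{proof}
(i) Fix $N$ and put
\[
t(x)=\P_\zeta(\hat W_N>x)=\E_\zeta W_N\1_{\{W_N>x\}},\qquad \sigma=Q_N+\sum_{n<N}Y_n\le R_N .
\]
By (\ref{bias}), $\E_\zeta W_Nf(W_N)=\E_\zeta f(\hat W_N)$. Let $\P'$ and $\E'$ denote $\P_\zeta$ and $\E_\zeta$ conditioned on $(\hat X_n)_{n\ge0}$. Sorting the particles of generation $N$ according to where their ancestral line leaves the marked line, we get
\begin{equation}\label{spine}
\hat W_N=Q_N+\sum_{n<N}\ \sum_{i=1}^{\hat X_n-1}\eta_{n,i}.
\end{equation}
Under $\P'$ the $\eta_{n,i}$ are independent, and $\Pi_N\eta_{n,i}$ is the number of descendants in generation $N$ of one unmarked particle of generation $n+1$. Hence $\E'\eta_{n,i}=Q_{n+1}$.

Apply (\ref{bias}) in the environment $(\zeta_{n+1},\zeta_{n+2},\ldots)$. It shows that the size-biased version of $\Pi_N\eta_{n,i}$ is distributed as the number, under $\P_\zeta$, of descendants in generation $N$ of the \emph{marked} particle of generation $n+1$. This number is at most $\hat Z_N$. Therefore
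\[
\E'\eta_{n,i}\1_{\{\eta_{n,i}>x\}}\le Q_{n+1}\,t(x).
\]
Likewise $Q_N\1_{\{Q_N>x\}}\le Q_N\,t(x)$, because $\hat W_N\ge Q_N$. Enumerate as $(\eta_j)$ all the terms of (\ref{spine}), including the constant $Q_N$. They are independent under $\P'$, and
\begin{equation}\label{self}
\sum_j\E'\eta_j=\sigma,\qquad\sum_j\E'\eta_j\1_{\{\eta_j>x\}}\le\sigma\,t(x)\quad(x>0).
\end{equation}
Both bounds in (\ref{twosided}) will follow from (\ref{self}). We write $\Sigma_x=\sum_j\eta_j\1_{\{\eta_j\le x\}}$.

\emph{Upper bound.} Let $K=q+1$ and $\varepsilon=1/(2cK^q)<1$. On $\{\sigma\le\varepsilon x\}$, (\ref{self}) gives
\[
\P'(\max_j\eta_j>x)\le\frac{\sigma}{x}\,t(x)\le\varepsilon\,t(x).
\]
For $\lambda>0$ and $u\in[0,1]$ we have $e^{\lambda u}\le1+(e^\lambda-1)u$, so that $\E'e^{\lambda\Sigma_x/x}\le\exp(e^\lambda\sigma/x)$. Choosing $e^\lambda=x/\sigma$, we get on the same event
\[
\P'(\Sigma_x>Kx)\le e\,(\sigma/x)^K .
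\]
On $\{\sigma>\varepsilon x\}$ we use the trivial bound $1\le\varepsilon^{-K}\min(1,(\sigma/x)^K)$. Taking expectations,
\begin{equation}
t(Kx)\le\varepsilon\,t(x)+e\,\varepsilon^{-K}\,\E_\zeta\min\big(1,(\sigma/x)^K\big)\qquad(x>0).
\end{equation}
Since $2^K=2c$, for every $s>0$ we have
\[
\int_0^\infty\min\big(1,(s/x)^K\big)\,df(x)\le f(s)+\sum_{k\ge0}2^{-kK}f(2^{k+1}s)\le(1+2c)f(s).
\]
Lemma \ref{lemgood} now gives $\E_\zeta f(\hat W_N)\le C\,\E_\zeta f(\sigma)\le C\,\E_\zeta f(R_N)$.

\emph{Lower bound.} We first show that
\begin{equation}\label{low1}
\P_\zeta(\sigma>2x)\le8\,t(x/2).
\end{equation}
This is clear if $t(x)>1/2$. Otherwise, on $\{\sigma>2x\}$, (\ref{self}) yields $v:=\E'\Sigma_x\ge\sigma/2>x$, and $\E'\Sigma_x^2\le v^2+xv\le2v^2$. By the Paley-Zygmund inequality,
\[
\P'(\hat W_N>x/2)\ge\P'(\Sigma_x>v/2)\ge1/8
\]
on this event, which proves (\ref{low1}).

Next let $G=\{\max_{n\le N}W_n>2x\}$. Doob's inequality $2x\,\P_\zeta(G)\le\E_\zeta W_N\1_G$ gives
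\[
\E_\zeta W_N\1_G\le t(x)+x\,\P_\zeta(G)\le t(x)+\tfrac12\E_\zeta W_N\1_G .
\]
As $\hat W_n\ge Q_n$, it follows from (\ref{bias}) that
\begin{equation}\label{low2}
\1_{\{\max_{n\le N}Q_n>2x\}}\le\P_\zeta\big(\max_{n\le N}\hat W_n>2x\big)=\E_\zeta W_N\1_G\le2\,t(x).
\end{equation}
By (\ref{low1}) and (\ref{low2}), $\P_\zeta(R_N>4x)\le10\,t(x/2)$, that is,
\begin{equation}\label{low3}
\P_\zeta(R_N>8x)\le10\,\E_\zeta W_N\1_{\{W_N>x\}}\qquad(x>0).
\end{equation}
Integration against $df$ gives $\E_\zeta f(R_N)\le10c^3\,\E_\zeta W_Nf(W_N)$.

(ii) The function $s\mapsto\min(1,s/x)$ is moderate with constant $2$. So by (i),
\[
\sup_N\E_\zeta W_N\1_{\{W_N>x\}}\le C\,\E_\zeta\min(1,R/x)
\]
with an absolute constant $C$. Together with (\ref{low3}), this shows that $R<\infty$ a.s.\ if and only if $(W_N)$ is uniformly integrable, that is, if and only if $\E_\zeta W=1$. In that case the upper bound in (\ref{twosided}) passes to the limit by Fatou's lemma. Moreover (\ref{low3}) gives $\P_\zeta(R>8x)\le10\,\E_\zeta W\1_{\{W\ge x\}}$, and we integrate this against the atomless measure $df$.
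\end{proof}

\section{Auxiliary results on maxima and weight functions}

We return to a supercritical process in an i.i.d.\ environment. Set
\begin{equation}
A_n=\frac1{m_n},\quad B_n=\frac{\hat X_n}{m_n},\quad M=\sup_{n\ge0}Q_nB_n,\quad S_r=\sum_{n\ge0}(Q_nB_n)^r\quad(r>0).
\end{equation}
Under $\P$ the pairs $(A_n,B_n)$ are i.i.d.\ copies of a pair $(A,B)$, and $Q_n=A_0\cdots A_{n-1}$. We have
\begin{equation}\label{AB}
0<A\le B,\qquad\E g(B)=\E W_1g(W_1)\quad(g\ge0).
\end{equation}
By the law of large numbers, $n^{-1}\ln Q_n\to-\E\ln m_0<0$ a.s., so that $\sum_nQ_n<\infty$ a.s. If $\E\ln^+B<\infty$, then $n^{-1}\ln^+B_n\to0$ a.s.\ by the Borel-Cantelli lemma. Hence
\begin{equation}\label{logB}
\E\ln^+B<\infty\ \Longrightarrow\ S_r<\infty\ \text{ a.s. for all }r>0 .
\end{equation}
Finally, the identity $Q_nB_n=Y_n+Q_{n+1}$ shows that
\begin{equation}\label{MRS}
M\le R\le1+S_1\qquad\text{and}\qquad S_1\le R+\sum_{n\ge1}Q_n .
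\end{equation}

The first lemma adapts a classical argument (see Biggins \cite{Big}). It implies that $\E W^*<\infty$ is equivalent to $\E W=1$, as was asked in \cite{LL10}.

\begin{lemma}\label{lemmax}
We have $\E W\in\{0,1\}$. If $\E W=1$, then $\P(W^*>x)\le C\,\P(W>x/4)$ for all $x>0$.
\end{lemma}

\begin{proof}
Let $T$ be the shift on environments. Given $\zeta$ and $Z_0,\ldots,Z_n$, the variable $W$ is distributed as $\Pi_n^{-1}\sum_{i\le Z_n}W^{(i)}$, where the $W^{(i)}$ are i.i.d.\ with law $\P_{T^n\zeta}(W\in\cdot)$. Hence $\E_\zeta W=\E_{T\zeta}W$, and by ergodicity $\E_\zeta W$ is a.s.\ a constant $w$. Letting $n\to\infty$ in $\E_\zeta(W|Z_0,\ldots,Z_n)=wW_n$ gives $W=wW$. Thus $w\in\{0,1\}$.

Suppose that $w=1$. Choose $b$ so large that $\Gamma=\{\zeta:\E_\zeta\min(W,b)\ge1/2\}$ has probability at least $1/2$. If $T^n\zeta\in\Gamma$ and $k\ge1$, the average $k^{-1}\sum_{i\le k}\min(W^{(i)},b)$ lies in $[0,b]$ and has mean at least $1/2$. It therefore exceeds $1/4$ with probability at least $1/(4b)$. Let $\tau=\inf\{n:W_n>x\}$. The event $\{\tau=n\}$ is independent of $T^n\zeta$, so
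\[
\P(W>x/4,\ \tau=n)\ge\P(\tau=n)/(8b).
\]
It remains to sum over $n$.
\end{proof}

\begin{lemma}\label{lemperp}
Let $r>0$ and suppose that $S_r<\infty$ a.s. For each moderate $g$ there is a constant $C$ such that $\E g(S_r)\le C\,\E g(M^r)$.
\end{lemma}

\begin{proof}
Let $x>0$, $\delta\in(0,1)$ and $\tau=\inf\{n:\sum_{k\le n}(Q_kB_k)^r>x\}$, so that $\{\tau<\infty\}=\{S_r>x\}$. For each $n$,
\[
S_r=\sum_{k\le n}(Q_kB_k)^r+Q_{n+1}^rS_r^{(n)},
\]
where $S_r^{(n)}$ is a copy of $S_r$ independent of $\{\tau=n\}$. On $\{\tau=n,\ M^r\le\delta x\}$ the first sum is at most $2x$, and $Q_{n+1}^r\le(Q_nB_n)^r\le\delta x$. There, $S_r>3x$ forces $S_r^{(n)}>1/\delta$. Hence
\[
\P(S_r>3x)\le\P(S_r>1/\delta)\,\P(S_r>x)+\P(M^r>\delta x).
\]
For $\delta$ small enough, Lemma \ref{lemgood} applies with $K=3$ and gives $\E g(S_r)\le C\,\E g(M^r/\delta)\le C\,\E g(M^r)$.
\end{proof}

\begin{lemma}\label{lemred}
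We have $\E W=1$ if and only if $S_1<\infty$ a.s. If $f$ is moderate, then each of the conditions $\E W^*f(W^*)<\infty$ and $0<\E Wf(W)<\infty$ is equivalent to
\begin{equation}\label{red}
S_1<\infty\ \text{ a.s.}\qquad\text{and}\qquad\E f(M)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from Theorem \ref{key}(ii) and (\ref{MRS}). Each of the three conditions in the second assertion implies $\E W=1$. For $\E W^*f(W^*)<\infty$ this is dominated convergence, since $W^*\ge1$. For $0<\E Wf(W)<\infty$ it is Lemma \ref{lemmax}. For (\ref{red}) it is the first assertion.

Assume therefore that $\E W=1$. Then $\E Wf(W)>0$ and $S_1<\infty$ a.s. As $xf(x)$ is moderate, Lemma \ref{lemmax} gives
\[
\E Wf(W)\le\E W^*f(W^*)\le C\,\E Wf(W).
\]
The constant in Theorem \ref{key} does not depend on $\zeta$, so we may integrate over the environment. With (\ref{MRS}) we obtain
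\[
C^{-1}\,\E f(M)\le\E Wf(W)\le C\,\E f(1+S_1).
\]
By (\ref{mod}) and Lemma \ref{lemperp}, the right side is finite when $\E f(M)<\infty$.
\end{proof}

The last lemma replaces the weights of Section 1 by moderate functions.

\begin{lemma}\label{lemf}
\textrm{(i)} Let $\beta>0$ and let $\ell$ be slowly varying. There is a moderate $f$ such that $f(x)\asymp x^\beta\ell(x)$ on $(0,\infty)$ and $f(x)/x^{\beta/2}$ is increasing.

\textrm{(ii)} Let $g:[1,\infty)\to(0,\infty)$ be increasing with $g(2x)\le Cg(x)$. There is a normalized moderate $f$ such that $f\asymp g$ on $[1,\infty)$. If $g(2x)/g(x)\to1$ as $x\to\infty$, then moreover $f(x)/g(x)\to1/g(1)$.
\end{lemma}

\begin{proof}
(i) With $r=\beta/2$, take
\[
f(x)=x^r\int_0^xt^{r-1}\ell(t)\,dt=x^\beta\int_0^1s^{r-1}\ell(sx)\,ds .
\]
By (\ref{potter}) with $\delta<r$, the last integral is comparable to $\ell(x)$ on $(0,\infty)$. This also gives (\ref{mod}).

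(ii) Put $f(0)=0$ and $f(2^k)=g(2^k)/g(1)$ for $k\ge0$, and interpolate linearly.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

In this section and the next, $\beta=\alpha-1$, $r=\beta/2$, and $f$ is given by Lemma \ref{lemf}(i).

\medskip
\begin{proof}[Proof of Theorem \ref{thm1}]
Since $xf(x)\asymp x^\alpha\ell(x)$, Lemma \ref{lemred} shows that (b) and (c) are both equivalent to (\ref{red}). By (\ref{AB}) and the independence of $Q_n$ and $B_n$,
\begin{equation}\label{series}
\E W_1^\alpha L(W_1)=\E B^\beta L(B)=\sum_{n\ge0}\E(Q_nB_n)^\beta\ell(Q_nB_n).
\end{equation}
Thus (a) means that $\sum_n\E f(Q_nB_n)<\infty$.

Suppose that (a) holds. Then $\E f(M)\le\sum_n\E f(Q_nB_n)<\infty$. Also $\E f(B)<\infty$, hence $\E\ln^+B<\infty$, and $S_1<\infty$ a.s.\ by (\ref{logB}). This is (\ref{red}).

Conversely, suppose that (\ref{red}) holds. Then $\E f(B)\le\E f(M)<\infty$, so $S_r<\infty$ a.s.\ by (\ref{logB}). The function $g(x)=f(x^{1/r})$ is moderate. It is also superadditive, because $g(x)/x$ is increasing. By Lemma \ref{lemperp},
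\[
\sum_{n\ge0}\E f(Q_nB_n)=\E\sum_{n\ge0}g\big((Q_nB_n)^r\big)\le\E g(S_r)\le C\,\E f(M)<\infty,
\]
which is (a).
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

In view of Theorem \ref{thm1}, the task is to estimate $L(x)=\sum_n\E Q_n^\beta\ell(xQ_n)$. Recall that $\rho=\E A^\beta$.

\medskip
\begin{proof}[Proof of Theorem \ref{thm2}]
(i) By monotone convergence, there is $\delta>0$ such that $\rho_\delta:=\E A^\beta e^{-\delta|\ln A|}>1$. By (\ref{potter}),
\[
\ell(xQ_n)\ge C_\delta^{-1}\ell(x)\prod_{k<n}e^{-\delta|\ln A_k|}.
\]
Hence $L(x)\ge C_\delta^{-1}\ell(x)\sum_n\rho_\delta^n=\infty$ for all $x>0$, and (a) fails.

Now let $\rho=1$. Let $\xi,\xi_1,\xi_2,\ldots$ be i.i.d.\ with law defined by $\E g(\xi)=\E A^\beta g(\ln A)$, and let $U=\sum_{n\ge0}\P(\xi_1+\cdots+\xi_n\in\cdot)$ be their renewal measure. Then
\begin{equation}
L(x)=\int_{\mathbb R}\ell(xe^y)\,U(dy).
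\end{equation}
The variable $A$ is not constant, since otherwise $A=1$ and the process would not be supercritical. So $\E e^{-r\xi}=\E A^{\beta/2}<1$ by the Cauchy-Schwarz inequality. It follows that $\int e^{-ry}U(dy)<\infty$, that $\E\xi^-<\infty$, and, by Jensen's inequality, that $\E\xi\in(0,\infty]$. Using (\ref{potter}) with $\delta=r$ on $\{y\le0\}$, and $U(\{0\})\ge1$, we get
\begin{equation}\label{Lpos}
L(x)\asymp\ell(x)+\int_{(0,\infty)}\ell(xe^y)\,U(dy)\qquad\text{on }(0,\infty).
\end{equation}

(ii) Here $\E\xi<\infty$. Let $h$ be the span of $\xi$ if $\xi$ is arithmetic, and $h=1$ otherwise. The renewal theorem on the line \cite[Section XI.9]{Feller} states that $U((kh,(k+1)h])\to h/\E\xi$ as $k\to\infty$. By (\ref{potter}), $\ell(xe^y)\asymp\ell(xe^{kh})$ for $y\in[kh,(k+1)h]$, uniformly in $x$ and $k$. Also, for each fixed $k$, $\ell(xe^{kh})\asymp\ell(x)$. Hence (\ref{Lpos}) becomes
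\[
L(x)\asymp\sum_{k\ge0}\ell(xe^{kh})\asymp\int_x^\infty\frac{\ell(t)}t\,dt\qquad\text{on }(0,\infty).
\]

(iii) We have $J(y)=1/\E\min(\xi^+/y,1)$. So $J$ is continuous and increases from $J(0):=1/\P(\xi>0)\ge1$ to $\infty$. We claim that
\begin{equation}\label{erickson}
u(y):=U((-\infty,y])\asymp J(y)\qquad\text{on }[0,\infty).
\end{equation}
Estimates of this type go back to Erickson \cite{Eri}; we include the argument. Both sides are finite, increasing and at least $1$, so it suffices to consider large $y$.

Let $\tau$ be the first $n$ with $\xi_1+\cdots+\xi_n>y$. By the strong Markov property,
\[
\E\tau\le u(y)\le\E\tau+u(0).
\]
Since $\sum_{i\le\tau}\min(\xi_i^+,y)\ge y$, Wald's identity gives $\E\tau\ge J(y)$. Next let $\tau'\ge\tau$ be the first passage time above $y$ of the walk with steps $\min(\xi_i,y)$. This walk is at most $2y$ up to time $\tau'$, and its drift is positive for large $y$. Wald's identity at $\min(\tau',n)$, with $n\to\infty$, gives $\E\tau'\le2y/\E\min(\xi,y)$. As $y\to\infty$,
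\[
\frac{\E\min(\xi,y)}{\E\min(\xi^+,y)}\longrightarrow1-\frac{\E\xi^-}{\E\xi^+}>0 .
\]
So $\E\tau\le CJ(y)$ for large $y$, and (\ref{erickson}) follows.

Since $\ell$ is decreasing, the sets $\{y\ge0:\ell(xe^y)>s\}$ are empty or are intervals starting at $0$. By (\ref{erickson}), the measures on $[0,\infty)$ with distribution functions $u$ and $J$ give comparable masses to such intervals. Integrating over $s$, we deduce from (\ref{Lpos}) that
\[
L(x)\asymp\ell(x)+\int_0^\infty\ell(xe^y)\,dJ(y)\qquad\text{on }(0,\infty).
\]
Finally $J$ is not constant, so by (\ref{potter}) the integral is at least $C^{-1}\ell(x)$. The term $\ell(x)$ may therefore be omitted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) Since $L\ge\ell$, (a) implies $\E W_1^\alpha\ell(W_1)<\infty$. Conversely, suppose that $\E B^\beta\ell(B)=\E W_1^\alpha\ell(W_1)<\infty$. As $A\le B$ and $f$ is increasing, we also have $\E A^\beta\ell(A)<\infty$. Define a positive linear operator by $\mathcal Kg(x)=\E A^\beta g(xA)$, so that $L=\sum_n\mathcal K^n\ell$. For $x\ge1$,
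\begin{equation}\label{dom}
A^\beta\,\frac{\ell(xA)}{\ell(x)}\le C+CA^\beta(1+\ell(A)),
\end{equation}
by (\ref{sub}) on $\{A\ge1\}$, and by (\ref{potter}) with $\delta=\beta$ on $\{A<1\}$. By dominated convergence, $\mathcal K\ell(x)/\ell(x)\to\rho$ as $x\to\infty$.

Let $\theta=\sqrt\rho\in(\rho,1)$ and $\psi(x)=x^{-r}$. There is $x_0$ such that $\mathcal K\ell\le\theta\ell$ on $[x_0,\infty)$. For $0<x<x_0$, (\ref{potter}) gives
\[
\mathcal K\ell(x)\le C\max(x^r,x^{-r})\,\E A^\beta\ell(A)\le C_1\psi(x).
\]
Thus $\mathcal K\ell\le\theta\ell+C_1\psi$ on $(0,\infty)$. Moreover $\mathcal K\psi=(\E A^{\beta/2})\psi\le\theta\psi$. By induction,
\[
\mathcal K^n\ell\le\theta^n\ell+C_1n\theta^{n-1}\psi ,
\]
so that $L\le C(\ell+\psi)$. Therefore $\E B^\beta L(B)\le C\,\E B^\beta\ell(B)+C\,\E B^{\beta/2}<\infty$, which is (a).

(ii) For $k\ge1$, choose $x_k,y_k\ge1$ with $\ell(x_ky_k)\ge4^k\ell(x_k)(1+\ell(y_k))$. For $\varepsilon>0$ set
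\[
a_k=\frac{\varepsilon2^{-k}}{y_k^\beta(1+\ell(y_k))},\qquad b_k=\frac{\varepsilon2^{-k}}{x_k^\beta\ell(x_k)} .
\]
Since $\inf_{x\ge1}x^\beta\ell(x)>0$, we have $\sum_k(a_k+b_k)\le C\varepsilon<1$ for small $\varepsilon$. Choose the offspring law $p(\zeta_0)$ as follows.
\begin{itemize}
\item With probability $a_k$: one child with probability $1/y_k$, and none otherwise. Then $A=B=y_k$.
\item With probability $b_k$: $\lceil x_k\rceil$ children with probability $1/x_k$, and none otherwise. Then $A\le1$ and $B=x_k$.
\item With the remaining probability: exactly two children. Then $A=1/2$ and $B=1$.
\end{itemize}
For small $\varepsilon$ we have $\rho\le2^{-\beta}+C\varepsilon<1$, and the process is then supercritical by Jensen's inequality. Also
\[
\E W_1^\alpha\ell(W_1)=\E B^\beta\ell(B)\le\ell(1)+2\varepsilon .
\]
In particular $\E W=1$, by (\ref{logB}) and Lemma \ref{lemred}. But the term $n=1$ of (\ref{series}) is
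\[
\E(A_0B_1)^\beta\ell(A_0B_1)\ge\sum_{k\ge1}a_kb_k(x_ky_k)^\beta\ell(x_ky_k)\ge\sum_{k\ge1}\varepsilon^2=\infty .
\]
By Theorem \ref{thm1}, $\E W^\alpha\ell(W)=\infty$.
\end{proof}

\noindent{\bf Remark.}\quad In part (i), condition (\ref{sub}) served only to obtain (\ref{dom}). If $\alpha$ is interior to $I$, then $\E A^{\beta+\delta}<\infty$ for some $\delta>0$, and (\ref{potter}) bounds the left side of (\ref{dom}) by $C(1+A^{\beta+\delta})$ for every $\ell$. The same argument then proves Lemma \ref{lemLL}.

\section{Proofs of Theorem \ref{thm4} and Corollary \ref{cor1}}

\begin{proof}[Proof of Theorem \ref{thm4}]
By Lemma \ref{lemred}, we must show that (a) is equivalent to (\ref{red}). For $x>0$ let
\[
\nu(x)=\#\{n\ge0:Q_n\le x<Q_nB_n\}.
\]
By (\ref{AB}) and Fubini's theorem, the series in (a) equals
\begin{equation}\label{cross}
\sum_{n\ge0}\E\big(f(Q_nB_n)-f(Q_n)\big)^+=\int_0^\infty\E\nu(x)\,df(x).
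\end{equation}

Suppose that (\ref{cross}) is finite. As $df(x)=dx$ on $[0,1]$,
\[
\sum_n\min(Q_nB_n,1)\le\sum_nQ_n+\int_0^1\nu(x)\,dx<\infty\quad\text{a.s.},
\]
so $S_1<\infty$ a.s. If $M>x\ge1$ and $n$ is the first index with $Q_nB_n>x$, then $Q_n\le x$, because $Q_0=1$ and $Q_n\le Q_{n-1}B_{n-1}$ for $n\ge1$. Hence $\P(M>x)\le\E\nu(x)$ for $x\ge1$, and $\E f(M)<\infty$.

Conversely, suppose that (\ref{red}) holds. Then $\nu^*=\#\{n:Q_nB_n>1\}$ is a.s.\ finite. Fix an integer $k\ge1$ with $\P(\nu^*\ge k)\le1/2$. We claim that
\begin{equation}\label{unif}
\P(\nu(x)\ge k)\le1/2\qquad\text{for all }x>0 .
\end{equation}
Let $\tau=\min\{n\ge0:Q_n\le x\}$, which is a.s.\ finite. The event $\{\tau=n\}$ depends only on $A_0,\ldots,A_{n-1}$, so $(A_{\tau+j},B_{\tau+j})_{j\ge0}$ has the law of the original sequence. No index $n<\tau$ is counted in $\nu(x)$. A counted index $n\ge\tau$ satisfies $Q_nB_n/Q_\tau>x/Q_\tau\ge1$. So $\nu(x)$ is bounded by the variable $\nu^*$ of the shifted sequence, which proves (\ref{unif}).

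For $j\ge1$, the $j$th counted index $\tau_j$ is a stopping time. Given $\{\tau_j=n\}$ and $(A_i,B_i)_{i\le n}$, the number of later counted indices is distributed as $\nu(z)$ with $z=x/Q_{n+1}$. By (\ref{unif}),
\[
\P(\nu(x)\ge j+k)\le\tfrac12\,\P(\nu(x)\ge j).
\]
It follows that $\E\nu(x)\le2k\,\P(\nu(x)\ge1)\le2k\,\P(M>x)$. Thus (\ref{cross}) is at most $2k\,\E f(M)<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $f$ be given by Lemma \ref{lemf}(ii) with $g=\ell$. Put $F(x)=\int_0^xf(t)dt/t$ and $\mu=\E\ln m_0\in(0,\infty)$. The function $F$ is moderate, and $\E W_1\hat\ell(W_1)<\infty$ means that $\E F(B)<\infty$. By Lemma \ref{lemred}, it is enough to show that this is equivalent to (\ref{red}).

Suppose that (\ref{red}) holds, so that (\ref{cross}) is finite. There is $n_0$ such that for $n\ge n_0$ the event $\{e^{-2\mu n}\le Q_n\le e^{-\mu n/2}\}$ has probability at least $1/2$. This event is independent of $B_n$, so the $n$th term of (\ref{cross}) is at least $\frac12(\E f(e^{-2\mu n}B)-e^{-\mu n/2})$. Hence
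\[
\E F(e^{-2\mu n_0}B)\le2\mu\sum_{n\ge n_0}\E f(e^{-2\mu n}B)<\infty ,
\]
and $\E F(B)<\infty$.

Conversely, suppose that $\E F(B)<\infty$. Then $\E F(A)<\infty$, and $S_1<\infty$ a.s.\ by (\ref{logB}). We bound $\E f(M)$ by a Foster-Lyapunov argument. As $x\to\infty$,
\[
\frac{F(xA)-F(x)}{f(x)}=\int_1^A\frac{f(xt)}{f(x)}\,\frac{dt}t\longrightarrow\ln A .
\]
For $x\ge1$, the integral is bounded in absolute value by $|\ln A|$ on $\{A\le1\}$. On $\{A>1\}$ it is bounded by $CA^\delta$ because of (\ref{potter}), and by $CF(A)$ if (\ref{sub}) holds. So under either hypothesis its expectation tends to $-\mu$. As $\E F(xA)$ is bounded for bounded $x$, we obtain
\begin{equation}\label{drift}
\E F(xA)+\frac\mu2f(x)\le F(x)+C\qquad(x\ge0).
\end{equation}
Let $M_0=0$ and $M_N=\max_{n<N}Q_nB_n$. Then $M_{N+1}=\max(B_0,A_0M_N')$, where $M_N'$ is a copy of $M_N$ independent of $(A_0,B_0)$. By (\ref{drift}),
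\[
\E F(M_{N+1})+\frac\mu2\,\E f(M_N)\le\E F(B)+\E F(M_N)+C .
\]
By induction all these terms are finite. Since $M_N\le M_{N+1}$, we get $\frac\mu2\E f(M_N)\le\E F(B)+C$. Letting $N\to\infty$ gives $\E f(M)<\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm5}}

\begin{proof}[Proof of Theorem \ref{thm5}]
The series in (\ref{quenched}) is $\sum_n\E_\zeta f(Y_n)$. Put $Y=\sum_nY_n$ and $Y^*=\sup_nY_n$, so that $R=\sup_nQ_n+Y$. By Theorem \ref{key}(ii), it suffices to prove that
\begin{equation}\label{indep}
Y<\infty\ \text{a.s. and }\ \E_\zeta f(Y)<\infty\iff\sum_n\E_\zeta f(Y_n)<\infty .
\end{equation}
The $Y_n$ are independent and nonnegative, and we follow the method of Hoffmann-J{\o}rgensen \cite{HJ}. By the three series theorem, $Y<\infty$ a.s.\ if and only if $\sum_n\E_\zeta\min(Y_n,1)<\infty$. Since $f(x)\ge\min(x,1)$, both sides of (\ref{indep}) imply this condition, and we assume it from now on.

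Let $\varepsilon=1/(2c3^q)\le1/2$, and choose $x_0\ge1$ with $\P_\zeta(Y>x_0)\le\varepsilon$. Decomposing according to the first $n$ with $Y_n>x$, we get
\[
\tfrac12\sum_n\P_\zeta(Y_n>x)\le\P_\zeta(Y^*>x)\le\sum_n\P_\zeta(Y_n>x)\qquad(x\ge x_0).
\]
Moreover $\sum_n\E_\zeta f(\min(Y_n,x_0))\le f(x_0)\sum_n\E_\zeta\min(Y_n,1)<\infty$. Hence $\sum_n\E_\zeta f(Y_n)<\infty$ if and only if $\E_\zeta f(Y^*)<\infty$.

On $\{Y>3x,\ Y^*\le x\}$, the first partial sum exceeding $x$ is at most $2x$, so the remaining terms add up to more than $x$. By independence, for all $x>0$,
\[
\P_\zeta(Y>3x)\le\P_\zeta(Y>x)^2+\P_\zeta(Y^*>x).
\]
Considering separately $x\ge x_0$ and $x<x_0$, we deduce that
\[
\P_\zeta(Y>3x)\le\varepsilon\,\P_\zeta(Y>x)+\P_\zeta(\max(Y^*,x_0)>x).
\]
By Lemma \ref{lemgood}, $\E_\zeta f(Y^*)\le\E_\zeta f(Y)\le C\,\E_\zeta f(\max(Y^*,x_0))$. This proves (\ref{indep}).
\end{proof}

\end{document}
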